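\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cone}{Cone}
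\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\underline{\Omega}^0}
\newcommand{\Ox}{\underline{\Omega}^\times}
\newcommand{\RG}{\mathcal{R}\Gamma}
\newcommand{\Rc}{\mathcal{R}\Gamma_{\mathrm{cdh}}}

\begin{document}
\title[Contracted ideals and Du Bois singularities]{Finitely many contracted ideals\\detect Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local $\QQ$-algebra of dimension $d$, and let $S$ be an $R$-algebra with Du Bois singularities. Godfrey and Murayama proved that $R$ is Du Bois if $S$ is Noetherian and every ideal of $R$ is contracted from $S$. We show that $d+1$ ideals suffice, that one parameter ideal suffices when $R$ is Cohen--Macaulay, and that $S$ need not be Noetherian. We also determine the dimensions in which their theorem holds without the hypothesis on the characteristic. It holds for all Noetherian rings of dimension at most two, and it fails in dimension three in every prime characteristic, even for finite flat maps. One ingredient is the injectivity theorem of Kov\'acs and Schwede, which we prove for all Noetherian $\QQ$-algebras.
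\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
An ideal $I$ of a ring $R$ is \textsl{contracted} from an $R$-algebra $S$ if $R/I\to S/IS$ is injective. When this holds for all $I$, the map $R\to S$ is called \textsl{cyclically pure}. In characteristic zero, several classes of singularities pass from $S$ to $R$ along such a map.
\begin{enumerate}[label=(\Roman*)]
\item For rational singularities, this is Boutot's theorem \cite{Bou87}.
\item For singularities of klt type, it is due to Zhuang \cite{Zhu24}. Takagi and Yamaguchi treated plt type and some log canonical cases \cite{TY}.
\item For Du Bois singularities, Kov\'acs proved it for split maps of complex varieties \cite[Corollary 2.4]{Kov99}. Godfrey and Murayama proved it for all cyclically pure maps of Noetherian $\QQ$-algebras \cite[Theorem A]{GM}.
\end{enumerate}
The last theorem is our starting point. Its statement makes sense for arbitrary rings, because Huber and Kelly have defined Du Bois singularities in every characteristic by means of the cdh topology \cite[Definition 7.19]{Hub16}.
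\begin{question}\label{ques}
The theorem of Godfrey and Murayama assumes that all ideals are contracted, that $S$ is Du Bois, that the rings are Noetherian, and that they contain $\QQ$. How much of each hypothesis is needed?
\end{question}

\subsection{Main results}
We use the definition of Huber and Kelly throughout. For Noetherian $\QQ$-algebras it agrees with the one in \cite[Theorem A]{GM}; see Remark \ref{rem:h}.

Our first result replaces cyclic purity by a condition on finitely many ideals. A sequence $x_1,\dots,x_n$ in the maximal ideal of a Noetherian local ring $R$ is \textsl{filter regular} if, for each $j$, the kernel of $x_j$ on $R/(x_1,\dots,x_{j-1})$ has finite length. By prime avoidance, such a sequence can always be prolonged.

\begin{alphthm}\label{thm:finite}
Let $(R,\fm)$ be a Noetherian local $\QQ$-algebra of dimension $d$, and let $x_1,\dots,x_d$ be a filter regular sequence. Let $S$ be any $R$-algebra with Du Bois singularities. If $(x_1,\dots,x_j)$ is contracted from $S$ for each $j$ such that $H^j_\fm(R)\ne0$, then $R$ has Du Bois singularities.

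In particular, if $R$ is Cohen--Macaulay, it suffices that one parameter ideal be contracted from $S$.
\end{alphthm}

The map $R\to S$ need not be injective, and $S$ need not be Noetherian. Applying Theorem \ref{thm:finite} to localizations recovers \cite[Theorem A]{GM}. As far as we know, Theorem \ref{thm:finite} is new for complex varieties as well. Its closest relatives are the criteria for $F$-injectivity in \cite{QS17} and for rational singularities in \cite{EMRS}, which use closure operations on parameter ideals. The ring $R$ has to be Noetherian (Example \ref{ex:nonnoeth}), and a single parameter ideal is not enough in general (Example \ref{ex:one}).

Next we relax the hypothesis on $S$. The failure of a ring $A$ to be Du Bois is measured by a complex $\Ox_A$, its \textsl{Du Bois defect}, which lies in degrees $\ge-1$. Descent holds one degree at a time.

\begin{alphthm}\label{thm:degree}
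Let $R\to S$ be a cyclically pure map of $\QQ$-algebras with $R$ Noetherian. Suppose that $H^i(\Ox_S)=0$ for all $i<n$. Then $H^i(\Ox_R)=0$ for all $i<n$, and $H^n(\Ox_R)\to H^n(\Ox_S)$ is injective.
\end{alphthm}

Injectivity can fail in degree $n+1$ (Example \ref{ex:cusp}).

There remains the hypothesis on the characteristic. Outside characteristic zero, the results of \cite{GM} concern a weaker property, namely injectivity on local cohomology. For Du Bois singularities themselves, the answer depends on the dimension.

\begin{alphthm}\label{thm:charfree}\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item Let $R$ be a Noetherian ring of dimension at most two, and let $R\to S$ be cyclically pure. If $S$ has Du Bois singularities, then so does $R$.
\item For every prime $p$, there are a three-dimensional complete Noetherian local domain $R$ of characteristic $p$ and a unit $t\in R$ such that $S=R[\theta]/(\theta^p-t)$ has Du Bois singularities, but $R$ does not.
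\end{enumerate}
\end{alphthm}

Part $(i)$ includes mixed characteristic and does not assume excellence. In part $(ii)$ the map $R\to S$ splits, and hence so does $R\to\Om_R$. Thus Kov\'acs's splitting criterion \cite{Kov99} fails in every prime characteristic, and cdh-injective rings in the sense of \cite{GM} need not be Du Bois.

Theorem \ref{thm:finite} also has consequences that do not involve pure maps. Statement $(ii)$ below is due to Kov\'acs and Schwede for varieties \cite{KS16}, and $(iii)$ strengthens the Gorenstein case of \cite[Corollary B]{GM}.

\begin{alphcor}\label{cor:main}
Let $(R,\fm)$ be a Noetherian local $\QQ$-algebra.
\begin{enumerate}[label=$(\roman*)$]
\item $R$ is Du Bois if and only if its completion $\hat R$ is Du Bois.
\item If $x\in\fm$ is a nonzerodivisor and $R/(x)$ is Du Bois, then $R$ is Du Bois.
\item Suppose $R$ is normal, Gorenstein, and essentially of finite type over $\CC$. If some parameter ideal of $R$ is contracted from an $R$-algebra that is essentially of finite type over $\CC$ and of log canonical type, then $R$ is log canonical.
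\end{enumerate}
\end{alphcor}

\subsection{Outline}
In Section \ref{sect:cdh} we compute the local cohomology of $\Om_R$ from blowups of $\fm$-primary ideals. The formula shows that this local cohomology is unchanged by completion, in any characteristic, which lets us dispense with excellence. In Section \ref{sect:inj} we use it to prove the following.

\begin{alphthm}\label{thm:keyinj}
For every Noetherian local $\QQ$-algebra $(R,\fm)$ and every $i$, the natural map $H^i_\fm(R)\to H^i_\fm(\Om_R)$ is surjective.
\end{alphthm}

For rings essentially of finite type over a field, this is the Matlis dual of the injectivity theorem of Kov\'acs and Schwede \cite[Theorem 3.3]{KS16}; see \cite[Lemma 3.2]{MSS17} for non-reduced rings. Godfrey and Murayama proved it when the punctured spectrum of $R$ is Du Bois \cite[Theorem C]{GM}. We need the general case, because the hypothesis of Theorem \ref{thm:finite} does not localize.

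In Section \ref{sect:proofs} we prove the descent theorems. In characteristic zero, a socle element in the lowest local cohomology of $\Ox_R$ produces a nonzero element of some $R/(x_1,\dots,x_j)$ that vanishes in every Du Bois algebra. In dimension two, a length count takes the place of Theorem \ref{thm:keyinj}. Section \ref{sect:examples} contains the counterexamples.

\subsection*{Conventions}
Rings are commutative and unital, and schemes are quasi-compact and separated. We write $\fib(u)=\Cone(u)[-1]$, and we use the same notation for cohomology and hypercohomology.

\section{Du Bois singularities via the cdh topology}\label{sect:cdh}
\subsection{Definition and basic properties}
\begin{definition}[cf.\ {\cite[Definition 7.19]{Hub16}}]
Let $X$ be a scheme, and sheafify $\cO$ for the cdh topology on finitely presented $X$-schemes. We denote the cohomology of this sheaf by $\Rc(X)$, and its derived pushforward to the Zariski site by $\Om_X$. The \textsl{Du Bois defect} is $\Ox_X=\Cone(\cO_X\to\Om_X)$, and $X$ is \textsl{Du Bois} if $\Ox_X=0$. For $X=\Spec A$, we write $\Om_A$ and $\Ox_A$ for the derived global sections.
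\end{definition}

We use the following standard properties; see \cite[\S2.1]{EHIK21} and \cite[Theorem 2.6]{GK15}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $X'\to X$ is proper and is an isomorphism outside a closed subscheme $Z\subseteq X$ with preimage $Z'$, there is an exact triangle
\[
\Rc(X)\longrightarrow\Rc(X')\oplus\Rc(Z)\longrightarrow\Rc(Z')\xrightarrow{+1}.
\]
In particular, $\Rc(X)=\Rc(X_{\mathrm{red}})$. By Noetherian induction, a finite bijective morphism of Noetherian schemes with trivial residue field extensions induces an isomorphism on $\Rc$.
\item\label{P2} The functor $A\mapsto\Om_A$ commutes with filtered colimits.
\item\label{P3} The cdh topos of $X$ is coherent. Its points are the spectra of henselian valuation rings over $X$, and they form a conservative family.
\end{enumerate}

\begin{remark}\label{rem:h}
For $\QQ$-algebras, the h topology gives the same complex $\Om_A$. For finitely generated $\QQ$-algebras, see \cite[Proposition 2.5]{GM}. The general case follows because both constructions commute with filtered colimits.
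\end{remark}

\begin{lemma}\label{lem:basic}
Let $A$ be a ring and let $a\in A$.
\begin{enumerate}[label=$(\roman*)$]
\item Valuation rings are Du Bois.
\item $\Om_A[1/a]\cong\Om_{A[1/a]}$. Hence $\Om_A$ and $\Ox_A$ commute with localization.
\item If $\fq\subseteq A$ is an ideal with $a\fq=\fq$, then $a$ acts invertibly on $\fib(\Om_A\to\Om_{A/\fq})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For henselian valuation rings, $(i)$ follows from \ref{P3}. The Nisnevich local rings of an arbitrary valuation ring are henselian valuation rings. By \ref{P2}, the derived pushforward of the cdh sheaf $\cO$ to the small Nisnevich site is therefore $\cO$, which proves $(i)$.

For an $A$-algebra $A'$, push forward the cdh sheaf $\cO$ along $\Spec A'\to\Spec A$ in the derived sense. The resulting complex has cohomology $\Om_{A'}$, and by \ref{P2} its stalk at a henselian valuation ring $V$ is $\Om_{V\otimes_AA'}$. For $A'=A[1/a]$ this stalk is $V[1/a]$ by $(i)$. So the pushforward is $\cO[1/a]$, and $(ii)$ follows from coherence of the topos.

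For $A'=A/\fq$ the stalk is $V/\mathfrak r$, where $\mathfrak r=\sqrt{\fq V}$. To prove $(iii)$, we show that $a$ acts bijectively on $\mathfrak r$. This is clear if $\mathfrak r=0$, and if $\mathfrak r=V$ then $a$ is a unit of $V$. Otherwise $\mathfrak r$ is prime. It does not contain $a$, since $a^n\in\fq V=a^n\fq V$ would force $a^n=0$ and then $\fq V=0$. As $V$ is a valuation ring, $a\mathfrak r=\mathfrak r$.
\end{proof}

\subsection{Limits of blowups}
The next lemma follows from \cite[Tag 0A37]{Stacks}, applied to cohomology sheaves, and the hypercohomology spectral sequence.

\begin{lemma}\label{lem:limit}
Let $(X_j)$ be a cofiltered system of Noetherian schemes, and let $\cK_j$ be uniformly bounded below complexes of sheaves on $X_j$ with compatible pullback maps. Suppose that $\varinjlim H^*(\cK_{j,\xi_j})=0$ for every compatible family of points $\xi_j\in X_j$. Then $\varinjlim H^*(X_j,\cK_j)=0$.
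\end{lemma}

We first record two consequences of resolution of singularities. For varieties in characteristic zero, $(i)$ is in \cite{CHSW08}.

\begin{proposition}\label{prop:regular}\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item An excellent regular scheme is Du Bois if it is a $\QQ$-scheme or has dimension at most three.
\item If $g\colon X'\to X$ is a regular morphism of excellent schemes of dimension at most three, then $g^*\Ox_X\cong\Ox_{X'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $(i)$, consider a local ring $R$ of the scheme and use induction on $\dim R$. Let $X_j$ run through the schemes obtained from $\Spec R$ by successive blowups along regular, nowhere dense centers. Such a blowup does not change $\RG(-,\cO)$, and neither does the projection from the exceptional divisor to the center. The center and the exceptional divisor are Du Bois by induction, so \ref{P1} gives $\Ox_R\cong\RG(X_j,\Ox_{X_j})$. By principalization (\cite{Hir64}, \cite[Proposition 4.4]{CP08}), the $X_j$ are cofinal among all blowups of nonzero ideals. The colimits of their local rings are thus valuation rings, and Lemmas \ref{lem:basic}$(i)$ and \ref{lem:limit} give $\Ox_R=0$.

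If $X$ is regular, $(ii)$ follows from $(i)$. In general, choose a resolution of $X_{\mathrm{red}}$ \cite[Theorem 1.1]{CP19}, apply \ref{P1} to it and to its base change, and use flat base change and induction on $\dim X$.
\end{proof}

Now let $(R,\fm,k)$ be any Noetherian local ring, and set $\Om_{R,\fm}=\fib(\Om_R\to k)$. For an $\fm$-primary ideal $J$, let $X_J$ be the blowup of $J$, and let $E_J$ be its reduced closed fiber, with ideal sheaf $\cI_J$. Ordered by divisibility of ideals, the $X_J$ form a cofiltered system. By \ref{P1}, $\Om_{R,\fm}\cong\fib(\Rc(X_J)\to\Rc(E_J))$, so there are compatible maps $\RG(X_J,\cI_J)\to\Om_{R,\fm}$.

\begin{proposition}\label{prop:blowup}
These maps induce isomorphisms $\varinjlim_JH^i_{E_J}(X_J,\cI_J)\cong H^i_\fm(\Om_{R,\fm})$.
\end{proposition}
\begin{proof}
Let $\check C$ be the extended \v{C}ech complex on generators of $\fm$, and put
\[
\cK_J=\fib(\Ox_{X_J}\to\Ox_{E_J})\otimes_R\check C.
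\]
We must show that $\varinjlim H^*(X_J,\cK_J)=0$, and we use Lemma \ref{lem:limit}. The complexes vanish away from the closed fibers, so let $(\xi_J)$ be a compatible family of points over $\fm$, and set $B=\varinjlim\cO_{X_J,\xi_J}$. Then $B$ is local and $\fm B=aB$ for a nonzerodivisor $a$ that is not a unit. By \ref{P2}, it suffices to show that $a$ acts invertibly on $\Ox_B$ and that $B/\sqrt{aB}$ is Du Bois.

Every finitely generated ideal of $B$ containing a power of $a$ is principal. Indeed, it comes from a coherent ideal on some $X_J$ that contains a power of $\fm$, and the blowup of that ideal is dominated by some $X_{J'}$ \cite[Tag 080L]{Stacks}. Let $\fq=\bigcap_na^nB$. If $b\notin a^nB$, then the principal ideal $(b,a^n)$ is generated by $b$. So the elements outside $\fq$ are exactly the divisors of powers of $a$. They are closed under products, and of any two of them, one divides the other. Hence $B/\fq$ is a valuation ring, and so is its reduced quotient $B/\sqrt{aB}$. Both are Du Bois.

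It follows that $\Ox_B$ is the cone of $\fq\to\fib(\Om_B\to\Om_{B/\fq})$. Since $a$ is a nonzerodivisor, it acts bijectively on $\fq$. By Lemma \ref{lem:basic}$(iii)$, it acts invertibly on $\Ox_B$.
\end{proof}

The following consequence is a form of formal gluing; compare the results of Bhatt and Mathew for arc-sheaves \cite{BM21}.

\begin{corollary}\label{cor:completion}
For every Noetherian local ring $(R,\fm)$, the maps $H^i_\fm(\Om_R)\to H^i_\fm(\Om_{\hat R})$ and $H^i_\fm(\Ox_R)\to H^i_\fm(\Ox_{\hat R})$ are isomorphisms.
\end{corollary}
\begin{proof}
The system $(X_J,\cI_J)$ for $\hat R$ is the base change of the one for $R$. The modules $H^i_{E_J}(X_J,\cI_J)$ are $\fm$-power torsion, so this flat base change does not alter them. Now apply Proposition \ref{prop:blowup} and the equality $H^i_\fm(R)=H^i_\fm(\hat R)$.
\end{proof}

\section{The key injectivity theorem}\label{sect:inj}
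By Corollary \ref{cor:completion}, Theorem \ref{thm:keyinj} is a statement about quotients of power series rings. We deduce it from an injectivity theorem for simple normal crossing (snc) divisors.

\subsection{The Hodge-theoretic input}
\begin{theorem}[Ambro \cite{Amb14}; Fujino {\cite[Theorem 6.1]{Fuj17}}]\label{thm:af}
Let $Y$ be a smooth variety over a field of characteristic zero that is projective over an affine variety, and let $E$ be a reduced snc divisor on $Y$. Then $H^i(Y,\omega_Y(E))\to H^i(Y,\omega_Y(nE))$ is injective for all $i$ and all $n\ge1$.
\end{theorem}

The case of an arbitrary field follows from the complex case by the Lefschetz principle. In the colimit over $n$, the target becomes $H^i(Y\setminus E,\omega_Y)$. We need the same statement over a power series ring. Murayama has proved very general results of this kind \cite{Mur}; for this case we give a direct argument.

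\begin{proposition}\label{prop:formal}
Let $P=k[[t_1,\dots,t_m]]$, where $k$ has characteristic zero. Let $Y$ be a connected regular projective $P$-scheme with a reduced snc divisor $E$. Then $H^i(Y,\omega_{Y/P}(E))\to H^i(Y\setminus E,\omega_{Y/P})$ is injective for all $i$.
\end{proposition}
\begin{proof}
Let $A\subseteq P$ be the henselization of $k[t_1,\dots,t_m]$ at $\fn=(t_1,\dots,t_m)$. The statement holds with $A$ in place of $P$. Indeed, the data then descend to an affine \'etale neighborhood of the origin. After shrinking it, Theorem \ref{thm:af} applies, and we conclude by flat base change.

Suppose $\zeta\ne0$ lies in the kernel over $P$. By the theorem on formal functions, $\zeta$ has nonzero restriction to $Y\otimes P/\fn^r$ for some $r\ge2$. Embed $Y$ in $\PP^N_P$, with codimension $c$. Cover $\PP^N_P$ by finitely many affine opens on which $Y$ is defined by $c$ equations, and each component of $E$ by one further equation. On the overlaps, choose matrices expressing these systems of equations in terms of one another. By adjunction, the matrices determine the transition functions of $\mathcal L=\omega_{Y/P}(E)$.

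All of these data, including $\mathcal L$, the class $\zeta$, and the vanishing of $\zeta$ outside $E$, descend to a finitely generated $A$-subalgebra $A'\subseteq P$. By Artin approximation \cite[Theorem 1.10]{Art69}, there is an $A$-algebra map $A'\to A$ that is congruent to the inclusion modulo $\fn^r$. Base change along it gives $Y'$, $E'$, $\mathcal L'$, $\zeta'$ over $A$, which agree with $Y$, $E$, $\mathcal L$, $\zeta$ modulo $\fn^r$. Thus $\zeta'\ne0$, while $\zeta'$ vanishes on $Y'\setminus E'$.

Every closed point $y$ of $Y'$ lies in the closed fiber. Since $r\ge2$, the equations of $Y'$ and of the components of $E'$ through $y$ have the same classes in the cotangent space at $y$ as the original equations. These classes are linearly independent. So $Y'$ is regular of codimension $c$, the divisor $E'$ is snc, and $\mathcal L'=\omega_{Y'/A}(E')$ by adjunction. This contradicts the statement over $A$.
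\end{proof}

\subsection{Proof of the key injectivity theorem}
The idea of restricting to the complement of $\Spec R$ in a regular ambient scheme is taken from Musta\c{t}\u{a} and Popa's treatment of varieties \cite{MP22}.

\begin{proof}[Proof of Theorem \ref{thm:keyinj}]
By Corollary \ref{cor:completion}, we may assume that $R=P/I$, where $(P,\fn)$ is a power series ring over a field and $I\ne0$. Let $U=\Spec P\setminus V(I)$. By \cite{Hir64}, there is a projective birational morphism $Y\to\Spec P$ that is an isomorphism over $U$, such that $Y$ is regular and $E=Y\setminus U$ is an snc divisor. The schemes $\Spec P$ and $Y$ are Du Bois by Proposition \ref{prop:regular}. So is $E$, by \ref{P1} and induction on the number of components. Put $D=\RG(Y,\cO_Y(-E))$. Then \ref{P1} gives a morphism of exact triangles
\begin{equation}\label{eq:triangles}
(I\to P\to R)\longrightarrow(D\to P\to\Om_R),
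\end{equation}
and $I\to D$ is an isomorphism over $U$. Consider the maps
\[
H^i(Y,\omega_{Y/P}(E))\cong\Ext^i_P(D,P)\longrightarrow\Ext^i_P(I,P)\longrightarrow H^i(U,\cO_U),
\]
where the isomorphism is Grothendieck duality and the last map is restriction to $U$. Duality is compatible with restriction, so the composition is injective by Proposition \ref{prop:formal}. Hence the middle map is injective. By local duality, $H^i_\fn(I)\to H^i_\fn(D)$ is surjective for all $i$. The four lemma applied to \eqref{eq:triangles} finishes the proof.
\end{proof}

\begin{remark}\label{rem:coherent}
Theorem \ref{thm:keyinj} says that the connecting maps $\partial\colon H^i_\fm(\Ox_R)\to H^{i+1}_\fm(R)$ are injective. Also, \eqref{eq:triangles} shows that $\Ox_{\hat R}$ is bounded with finitely generated cohomology. By Corollary \ref{cor:completion} and local duality, $\hat R$ is therefore Du Bois if and only if $H^i_\fm(\Ox_R)=0$ for all $i$.
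\end{remark}

\section{Proofs of the descent theorems}\label{sect:proofs}
Filter regular sequences enter through the following observation of Nagel and Schenzel \cite{NS94}. Quy and Shimomoto use it in a similar way in \cite{QS17}.

\begin{lemma}\label{lem:ns}
If $x_1,\dots,x_n$ is a filter regular sequence in a Noetherian local ring $(R,\fm)$, then $H^n_\fm(R)\to H^n_{(x_1,\dots,x_n)}(R)$ is injective.
\end{lemma}
\begin{proof}
Let $I=(x_1,\dots,x_n)$. The sequence is regular at every non-maximal prime containing $I$, so $H^q_I(R)$ is $\fm$-power torsion for $q<n$. In the spectral sequence $H^p_\fm(H^q_I(R))\Rightarrow H^{p+q}_\fm(R)$, the terms with $p>0$ and $q<n$ therefore vanish.
\end{proof}

\subsection{Equal characteristic zero}
Theorems \ref{thm:finite} and \ref{thm:degree} both follow from the next statement.

\begin{proposition}\label{prop:core}
Let $(R,\fm,k)$ be a Noetherian local $\QQ$-algebra, let $S$ be an $R$-algebra, and let $n\ge-1$. Suppose that $H^i_\fm(\Ox_R)=0$ and $H^i(\Ox_S)=0$ for all $i<n$. Suppose also that some filter regular sequence $x_1,\dots,x_{n+1}$ generates an ideal $I$ contracted from $S$. Then $H^n_\fm(\Ox_R)\to H^n(\Ox_S)$ is injective.
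\end{proposition}
\begin{proof}
The kernel is $\fm$-power torsion, so it suffices to show that an element $\eta$ of the kernel with $\fm\eta=0$ is zero. Let $K$ be the Koszul complex on $x_1,\dots,x_{n+1}$, placed in degrees $\le0$. Since $\RG_\fm(\Ox_R)$ has no cohomology below degree $n$, the element $\eta$ defines a morphism
\[
\tilde\eta\colon K\longrightarrow k\xrightarrow{\ \eta\ }H^n_\fm(\Ox_R)\longrightarrow\RG_\fm(\Ox_R)[n]\longrightarrow\Ox_R[n]
\]
in $D(R)$. We have $\Hom_{D(R)}(K,M[n+1])=M/IM$ for every $R$-module $M$. Composing with $\partial\colon\Ox_R\to R[1]$ thus gives an element $\partial\tilde\eta\in R/I$.

Since $\Ox_S$ has no cohomology below degree $n$, we have
\[
\Hom_{D(R)}(K,\Ox_S[n])=\Hom_R(R/I,H^n(\Ox_S)).
\]
The image of $\tilde\eta$ in this group sends $1$ to the image of $\eta$, so it is zero. Hence $\partial\tilde\eta$ maps to zero in $S/IS$. As $I$ is contracted, $\partial\tilde\eta=0$.

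The cohomology of $K$ is killed by $I$, so a morphism from $K$ to a complex $M$ factors uniquely through $\RG_I(M)$. Restricting along $R\to K$ gives a natural map $\Hom_{D(R)}(K,M)\to H^0_I(M)$. For $M=R[n+1]$, it sends $\partial\tilde\eta$ to the image of $\partial\eta\in H^{n+1}_\fm(R)$ in $H^{n+1}_I(R)$. By Lemma \ref{lem:ns}, $\partial\eta=0$. By Theorem \ref{thm:keyinj}, $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By induction on $n\ge-1$, we may assume that $H^i(\Ox_R)=0$ for $i<n$. Suppose the kernel of $H^n(\Ox_R)\to H^n(\Ox_S)$ is nonzero, and localize $R$ and $S$ at one of its associated primes. This preserves the hypotheses. Now $R$ is local, and the kernel meets $\Gamma_\fm(H^n(\Ox_R))=H^n_\fm(\Ox_R)$ nontrivially. This contradicts Proposition \ref{prop:core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We show that $H^n_\fm(\Ox_R)=0$ by induction on $n\ge-1$. If $H^{n+1}_\fm(R)=0$, this follows from Theorem \ref{thm:keyinj}. Otherwise $n+1\le d$ and $(x_1,\dots,x_{n+1})$ is contracted, so Proposition \ref{prop:core} embeds $H^n_\fm(\Ox_R)$ in $H^n(\Ox_S)=0$.

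By Remark \ref{rem:coherent}, $\hat R$ is Du Bois. Theorem \ref{thm:degree} for $R\to\hat R$ shows that $R$ is Du Bois. If $R$ is Cohen--Macaulay, then every system of parameters is filter regular, and only $j=d$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Statement $(i)$ follows from Remark \ref{rem:coherent} and Theorem \ref{thm:degree}. For $(ii)$, choose a filter regular sequence with $x_1=x$. Every ideal containing $x$ is contracted from $R/(x)$, and $H^0_\fm(R)=0$, so Theorem \ref{thm:finite} applies. For $(iii)$, combine Theorem \ref{thm:finite} with two known facts: singularities of log canonical type are Du Bois \cite[Theorem 1.4]{KK10}, and normal Gorenstein Du Bois singularities are log canonical \cite{Kov99}.
\end{proof}

\subsection{Dimension two}
In dimension at most two, injectivity on local cohomology characterizes Du Bois singularities in every characteristic. The last step of the proof is needed because residue fields may be imperfect.

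\begin{proposition}\label{prop:dim2}
Let $R$ be a Noetherian ring of dimension at most two. If $H^i_\fp(R_\fp)\to H^i_\fp(\Om_{R_\fp})$ is injective for all $i$ and all primes $\fp$, then $R$ is Du Bois.
\end{proposition}
\begin{proof}
If $\Ox_R\ne0$, then $\RG_\fp(\Ox_{R_\fp})\ne0$ for an associated prime $\fp$ of its lowest nonzero cohomology module. By Corollary \ref{cor:completion}, it therefore suffices to prove the following: if $(R,\fm,k)$ is complete of dimension at most two and the injectivity holds at $\fm$, then $R$ is Du Bois.

\smallskip\noindent\textit{Step 1: $R$ is reduced and seminormal.}
Let $R'$ be the seminormalization of $R_{\mathrm{red}}$, which is finite over $R$. By \ref{P1}, $R\to\Om_R$ factors through $R'$, so $H^i_\fm(R)\to H^i_\fm(R')$ is injective for all $i$. By local duality, the maps $\Ext^i_R(R',\omega_R^\bullet)\to\Ext^i_R(R,\omega_R^\bullet)$ are surjective. This condition localizes, so $H^i_\fp(R_\fp)\to H^i_\fp(R'_\fp)$ is injective for all $i$ and $\fp$. The case $i=0$ shows that $R$ is reduced. An associated prime $\fp$ of $R'/R$ is then not minimal, so $H^0_\fp(R'_\fp)=0$, and $H^0_\fp(R'_\fp/R_\fp)\ne0$ would be the kernel for $i=1$. Hence $R=R'$.

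The conductor of a seminormal ring is radical in its normalization. By \ref{P1} and Lemma \ref{lem:basic}$(i)$, the localizations of $R$ of dimension at most one are therefore Du Bois. So we may assume that $\dim R=2$, and the punctured spectrum $U$ is Du Bois.

\smallskip\noindent\textit{Step 2: reduction to $H^1$.}
Since $U$ is Du Bois, Proposition \ref{prop:blowup} and the five lemma give
\[
\varinjlim_JH^i(X_J,\cI_J)\cong H^i(\Om_{R,\fm}).
\]
The left side is zero for $i\ge2$, because the fibers of $X_J$ have dimension at most one. A section $f$ of $\cI_J$ lies in the Jacobson radical of $H^0(X_J,\cO_{X_J})$, a ring in which $R$ has finite colength. So $f^n\in R$ for all $n\gg0$, and $f\in\fm$ by seminormality. Thus $H^0(\Om_{R,\fm})=\fm$, and it remains to show that $H^1(\Om_{R,\fm})=0$.

Let $Y$ be the normalization of $X_J$ in $U$. It is finite over $X_J$, since $R$ is excellent. Let $E$ be its reduced closed fiber, with ideal sheaf $\cI$. By \ref{P1}, the map $H^1(X_J,\cI_J)\to H^1(\Om_{R,\fm})$ factors through $H^1(Y,\cI)$. We will show that this group vanishes.

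\smallskip\noindent\textit{Step 3: the map $H^1(Y,\cI)\to H^1(Y,\cO_Y)$ is zero.}
The composition
\[
H^1(Y,\cI)\longrightarrow H^1(U,\cO_U)=H^2_\fm(R)\longrightarrow H^2_\fm(\Om_R)
\]
factors through $H^1(\Om_R)\to H^1(U,\Om_U)\to H^2_\fm(\Om_R)$, so it is zero. By hypothesis, its first arrow is zero. It now suffices to show that $H^1(Y,\cO_Y)\to H^1(U,\cO_U)$ is injective.

From now on we treat each connected component of $Y$ separately. A one-dimensional component of $\Spec R$ meets $U$ in an isolated point. It thus gives a connected component of $Y$ that is finite over $R$ and has no $H^1$. So we may assume that $Y$ is connected and purely two-dimensional. Write $j\colon U\cap Y\to Y$ for the inclusion. Then $H^1_E(Y,\cO_Y)=H^0(Y,j_*\cO_{U\cap Y}/\cO_Y)$. Because $\cO_Y$ is integrally closed in $j_*\cO_{U\cap Y}$, this group injects into the corresponding group for the normalization of $Y$. The latter is zero by Lipman's theorem that $H^1_E(\tilde Y,\cO_{\tilde Y})=0$ for a normal modification $\tilde Y$ of a two-dimensional normal local domain \cite[Theorem 2.4]{Lip78}.

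\smallskip\noindent\textit{Step 4: a length count.}
Since $R$ is complete, $E$ is connected, so $k'=H^0(E,\cO_E)$ is a finite field extension of $k$. By Step 3, $H^1(Y,\cI)$ is a quotient of $k'/k$. Its length is therefore less than $[k':k]$.

Suppose it is nonzero. By the theorem on formal functions, there is a least $n\ge1$ for which $M=H^1(Y,\cI/\cI^{n+1})\ne0$. As $H^1(Y,\cI/\cI^n)=0$, the Artinian ring $H^0(Y,\cO_Y/\cI^n)$ surjects onto $k'$, with nilpotent kernel. Since $M$ is a module over this ring, its length over $R$ is at least $[k':k]$. But $M$ is a quotient of $H^1(Y,\cI)$, because $H^2(Y,\cI^{n+1})=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charfree}$(i)$]
We check the hypothesis of Proposition \ref{prop:dim2}, and we may assume that $R$ is local and $\fp=\fm$. Let $x_1,\dots,x_i$ be a filter regular sequence, generating an ideal $I$. The map $H^i_I(R)\to H^i_I(S)$ is the colimit of the injections $R/(x_1^e,\dots,x_i^e)\to S/(x_1^e,\dots,x_i^e)$. By Lemma \ref{lem:ns}, $H^i_\fm(R)\to H^i_I(S)$ is injective. It factors through $H^i_\fm(\Om_R)$, because $S\cong\Om_S$.
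\end{proof}

\section{Counterexamples}\label{sect:examples}
\subsection{Equal characteristic zero}
Let $k$ be a field of characteristic zero.

\begin{example}\label{ex:nonnoeth}
A pure subring of a Du Bois $\QQ$-algebra need not be Du Bois if it is not Noetherian. Let $S_n=k[t_1,\dots,t_n]/(t_it_j:i\ne j)$ and $S=\bigcup_nS_n$. These rings are Du Bois by \ref{P1} and \ref{P2}. Let $\lambda(f)$ be the sum of the linear coefficients of $f\in S$. Then $R=\ker\lambda$ is a subring, and we set $R_n=R\cap S_n$. By \ref{P1}, $\Om_{R_n}=S_n$. Hence $\Om_R=S\ne R$.

The map $S_n\to R$ given by $f\mapsto f-\lambda(f)t_{n+1}$ is $R_n$-linear and fixes $R_n$. So every finite system of linear equations over $R$ that is solvable in $S$ is solvable in $R$. That is, $R\to S$ is pure.
\end{example}

\begin{example}\label{ex:one}
Without the Cohen--Macaulay hypothesis, one parameter ideal is not enough in Theorem \ref{thm:finite}. Let $P=k[[a,b,c,d]]$, with maximal ideal $\fn$, and let $I=(a,b)(c,d)$. The ring $S=P/I$ is Du Bois. The ring $R=P/((ac,bd,ad+bc)+\fn I)$ is not reduced, and the kernel of $R\to S$ is spanned by $ad-bc=(a-c)d-(b-d)c$. Hence the parameter ideal $(a-c,b-d)$ is contracted from $S$.
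\end{example}

\begin{example}\label{ex:cusp}
Theorem \ref{thm:degree} does not extend to degree $n+1$. Map $R=k[t^2,t^3]$ to $S=k[t,\eps]/(\eps^2)$ by $r\mapsto r+\eps r'/t$, where $r'=dr/dt$. The map $a+\eps b\mapsto a-ta'+t^2b$ is an $R$-linear splitting. The complex $\Ox_S$ is concentrated in degree $-1$, whereas $H^0(\Ox_R)=k[t]/R\ne0$.
\end{example}

\subsection{Prime characteristic}
We prove Theorem \ref{thm:charfree}$(ii)$. The construction starts from a regular curve $E$ over an imperfect field with two properties. An inseparable base change kills $H^1(E,\cO_E)$ in cdh cohomology, and a vector field acts invertibly on $H^1(E,\cO_E)$. We use the vector field to write one surface singularity as a double cover in two ways. We then glue the two quotients to the ends of a cylinder.

Fix a prime $p$. Let $\ell=2$ if $p$ is odd, and let $\ell=3$ if $p=2$. Put $K=\mathbb F_p(t,c)$ and $K'=K(\theta)$, where $\theta^p=t$. The letter $F$ stands for $K$ or $K'$, and a subscript $F$ denotes base change from $K$ to $F$.

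\begin{setup}\label{setup:cone}
Let $\Lambda$ be a power series ring in one variable over $K$, and let $\tau\ne0$ lie in its maximal ideal. Give $x,y,z$ the degrees $\ell,p,1$, and set
\[
\cE=\Proj\Lambda[x,y,z]/\bigl(y^\ell-x^p+(t+\tau)z^{\ell p}\bigr).
\]
This flat projective curve over $\Lambda$ is the union of the affine curve $y^\ell=x^p-t-\tau$ and a section $\infty$. It is smooth over $\Lambda$ away from $y=0$.

Let $E$ be the closed fiber. The direct image of $\cO_E$ under $x\colon E\to\PP^1$ is $\bigoplus_{j=0}^{\ell-1}\cO(-\lceil jp/\ell\rceil)y^j$. Hence $H^0(E,\cO_E)=K$, and $V=H^1(E,\cO_E)$ has the \v{C}ech basis
\begin{equation}\label{eq:basis}
y^j/x^i,\qquad 0<j<\ell,\quad 0<i<jp/\ell.
\end{equation}
Its dimension is $g=(\ell-1)(p-1)/2>0$. The curve $E$ is regular, because $x^p-t$ is irreducible over $K$. On the other hand, $s\mapsto(\theta+s^\ell,s^p)$ defines a finite bijection $\PP^1_{K'}\to E_{K'}$ with trivial residue field extensions. Therefore
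\begin{equation}\label{eq:cdhE}
\Rc(E)=\RG(E,\cO_E)\qquad\text{and}\qquad\Rc(E_{K'})=K'.
\end{equation}

Let $\cH\subseteq\cE\setminus\infty$ be the divisor $y^\ell=c(t+\tau)$. It is finite and flat over $\Lambda$, of degree $\ell p>2g-2$. So it is ample, and $H^1(\cE,\cO(n\cH))=0$ for $n\ge1$. Its closed fiber $H$ is given by $y^\ell=ct$ and $x^p=(c+1)t$. Since $(c+1)t$ is not a $p$-th power in $K'$, the scheme $H_{K'}$ is reduced.

Let $\mathbb L=\Spec_\cE\bigoplus_{n\ge0}\cO(n\cH)$, and let $\sigma$ be the canonical section of $\cO(\cH)$, viewed as a function on $\mathbb L$. Define
\[
Y=Y(\Lambda,\tau)=\{\sigma=\tau\}\subseteq\mathbb L.
\]
Locally, $Y$ has the equation $h\eta=\tau$, where $h$ defines $\cH$ and $\eta$ is a fiber coordinate. Thus $Y=\Spec_\cE\sum_n\tau^n\cO(n\cH)$, which depends only on $\cE$, $\cH$, and the ideal $(\tau)$. The zero section meets $Y$ in the Cartier divisor $P=E\otimes_K\Lambda/(\tau)$. Let $\cI$ be its ideal sheaf, and consider the line bundle
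\[
W=\Spec_Y\bigoplus_{n\ge0}\cI^n\lambda^n\cong Y\times_\cE\mathbb L,
\]
where $\lambda$ is a variable. On $\cE$, the sheaf $\cI^n$ is the cokernel of the injective endomorphism $\sigma-\tau$ of $\bigoplus_{m\ge n}\cO(m\cH)$. So it has no higher cohomology when $n\ge1$. It follows that
\begin{equation}\label{eq:cohY}
\begin{gathered}
H^0(Y,\cO_Y)/H^0(Y,\cI)=\Lambda/(\tau),\\
H^1(W,\cO_W)=H^1(Y,\cO_Y)=H^1(P,\cO_P)=V\otimes_K\Lambda/(\tau),
\end{gathered}
\end{equation}
and that there is no cohomology in higher degrees.

Since $\cH$ is ample, the affinization maps of $\mathbb L$ and $\mathbb L\times_\cE\mathbb L$ are proper, and are isomorphisms away from the zero sections. By Stein factorization, the affinization maps of $Y$ and $W$ are proper, contract $P$ to a $K$-point, and are isomorphisms elsewhere. We denote the completed local rings at these two points by $B(\Lambda,\tau)$ and $C(\Lambda,\tau)$. They have dimensions two and three.
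\end{setup}

Now take $\Lambda=K[[\eps]]$, and define $\tau_0,\tau_1\in\Lambda$ by
\[
\tau_0=c\eps^2,\qquad t+\tau_1=(1+\eps)^{\ell p}(t+\tau_0).
\]
Both generate the ideal $(\eps^2)$. Put $\Lambda_i=K[[\tau_i]]$ and $Y_i=Y(\Lambda_i,\tau_i)$ for $i=0,1$. From now on, $Y$, $W$, and $P$ refer to $(\Lambda,\tau_0)$. The substitution
\[
(x,y)\longmapsto\bigl((1+\eps)^\ell x,(1+\eps)^py\bigr)
\]
identifies the triples $(\cE,\cH,\infty)$ for $(\Lambda,\tau_0)$ and $(\Lambda,\tau_1)$. Hence $Y\cong Y_i\otimes_{\Lambda_i}\Lambda$ for both $i$, and we obtain two finite flat double covers $\pi_i\colon Y\to Y_i$. Set
\[
A_i=B(\Lambda_i,\tau_i),\qquad B=B(\Lambda,\tau_0),\qquad C=C(\Lambda,\tau_0).
\]
Then $A_0,A_1\subseteq B\subseteq C$, and $B$ is finite over each $A_i$.

Modulo $\eps^2$, the substitution fixes $y$ and multiplies $x$ by $1+\ell\eps$. Under \eqref{eq:cohY}, the pullbacks $V\to V\oplus\eps V$ on $H^1$ are therefore
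\begin{equation}\label{eq:pullback}
\pi_0^*(v)=v,\qquad\pi_1^*(v)=v+\eps\,\delta(v),
\end{equation}
where $\delta$ multiplies $y^j/x^i$ by $-\ell i$. Since $0<i<p$ in \eqref{eq:basis}, the map $\delta$ is invertible.

\begin{lemma}\label{lem:defects}
The ring $C$ is a domain. For $D\in\{A_0,A_1,B,C\}$, the complex $\Ox_{D_F}$ is concentrated in degree one. Writing $M(D_F)$ for its cohomology, we have $M(B_F)\cong M(C_F)$ via the inclusion. The map
\[
\psi_F\colon M(A_{0,F})\oplus M(A_{1,F})\longrightarrow M(B_F)
\]
is injective with cokernel $V$ for $F=K$, and is bijective for $F=K'$.
\end{lemma}
\begin{proof}
We first show that the local rings of $Y_{K'}$ along $P_{K'}$ are Du Bois. They are regular except at two kinds of points.
\begin{itemize}
\item Over $H_{K'}$, the equation is $h\eta=c\eps^2$. Here $h,\eta,\eps$ are regular parameters, because $H_{K'}$ is reduced. One blowup resolves this point.
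\item At $y=0$, put $w=x-\theta$. The equation is $y^2+c\eps^2=w^p$ for odd $p$, and $w^2+c\eps^2=y^3$ for $p=2$. Both have the form $q(a,b)=u^n$, where $n$ is odd and $q$ is a squarefree quadratic form over $K'$. For $n\ge3$, the exceptional curve $q=0$ of the blowup is regular away from its vertex, and hence so is the blowup. At the vertex, the new equation is $q(a,b)=u^{n-2}$. So finitely many blowups of double points resolve the singularity.
\end{itemize}
Blowing up a double point on a surface in a regular threefold does not change $\RG(-,\cO)$. Thus each of these local rings $O$ has a resolution $Y'$ with $\Rc(Y')=\RG(Y',\cO_{Y'})=O$. So $O\to\Om_O$ splits, and $O$ is Du Bois by Proposition \ref{prop:dim2}. These isolated hypersurface singularities are also normal. Hence $W$ is normal along $P$, and $C$ is a normal domain by excellence.

By Theorem \ref{thm:charfree}$(i)$, the surfaces $Y_F$ and $Y_{i,F}$ are Du Bois along their exceptional curves. So is $W_F$, by Proposition \ref{prop:regular}$(ii)$. Apply \ref{P1} to the four contractions, localized at the image points. In each case the reduced fiber is $E_F$. By \eqref{eq:cdhE} and \eqref{eq:cohY}, the defect is concentrated in degree one. There it is the kernel of the surjection from the coherent $H^1$ in \eqref{eq:cohY} to $H^1(\Rc(E_F))$. By Proposition \ref{prop:regular}$(ii)$, completion does not change it. We obtain
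\begin{align*}
M(A_i)&=0,&M(B)&=M(C)=\eps V,\\
M(A_{i,K'})&=V_{K'},&M(B_{K'})&=M(C_{K'})=V_{K'}\oplus\eps V_{K'}.
\end{align*}
The assertions about $\psi_F$ now follow from \eqref{eq:pullback}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charfree}$(ii)$]
Setting $\lambda=0$ and $\lambda=1$ gives two retractions $e_0,e_1\colon C\to B$. Let $J\subseteq B$ be the ideal generated by $H^0(Y,\cI)$, so that $B/J=K[\eps]/(\eps^2)$. The image of $(e_0,e_1)$ is $B\times_{B/J}B$, and each $A_i$ has image $K$ in $B/J$. Define
\[
G=\{f\in C: e_0(f)\in A_0\text{ and }e_1(f)\in A_1\}.
\]
There is an exact sequence
\begin{equation}\label{eq:G}
0\longrightarrow G\longrightarrow C\oplus A_0\oplus A_1\longrightarrow B\oplus B\longrightarrow K\eps\longrightarrow0,
\end{equation}
whose last map sends $(b_0,b_1)$ to the class of $b_0-b_1$ in $(B/J)/K$.

The kernel of $(e_0,e_1)$ is an ideal of both $G$ and $C$, with quotients $A_0\times_KA_1$ and $B\times_{B/J}B$. Hence $C$ is finite over $G$. By the Eakin--Nagata theorem, $G$ is a complete Noetherian local domain. Apply \ref{P1} to $G_F\subseteq C_F$, and then to the two components of each quotient. The contributions of the closed points cancel, and we get an exact triangle
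\[
\Om_{G_F}\longrightarrow\Om_{C_F}\oplus\Om_{A_{0,F}}\oplus\Om_{A_{1,F}}\longrightarrow\Om_{B_F}\oplus\Om_{B_F}\xrightarrow{+1}.
\]
On $H^0$, the second arrow is the base change of the middle map in \eqref{eq:G}. On $H^1$, both $e_0$ and $e_1$ induce the inverse of $M(B_F)\cong M(C_F)$. So on $H^1$ the second arrow has the same kernel and cokernel as $\psi_F$. By Lemma \ref{lem:defects}, the cohomology of $\Ox_{G_F}$ is
\begin{equation}\label{eq:defectG}
H^1(\Ox_{G_F})=F\eps,\qquad H^2(\Ox_{G_F})=\operatorname{coker}\psi_F,
\end{equation}
and is zero in all other degrees.

It remains to remove the class $\eps$. The section $\infty$ is disjoint from $\cH$, so it lifts to $Y$ and to each $Y_i$. Restriction to it gives compatible retractions of $A_i$, $B$, and $C$ onto the subrings $\Lambda_i$, $\Lambda$, and $\Lambda[[\eps^2\lambda]]$. These induce a retraction of $G$ onto
\[
G_\infty=\{f\in\Lambda[[\eps^2\lambda]]:e_0(f)\in\Lambda_0\text{ and }e_1(f)\in\Lambda_1\}.
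\]
The preceding argument applies to these subrings, with $(\eps^2)$ in place of $J$, and they remain regular over $F$. Thus $G_\infty$ is a complete Noetherian local domain of dimension two, and $\Ox_{G_{\infty,F}}=F\eps[-1]$. The surjection $G\to G_\infty$ induces an isomorphism on $H^1$ of the defects, since $B/J\cong\Lambda/(\eps^2)$.

By the Cohen structure theorem, $G_\infty$ is finite over a subring $N=K[[a,b]]$. Let $R\subseteq G$ be the preimage of $N$. Then $G$ is finite over $R$, so $R$ is a complete Noetherian local domain of dimension three containing $K$. The exact sequence $0\to R\to G\oplus N\to G_\infty\to0$ and \ref{P1} give
\[
\Ox_{R_F}\cong\fib\bigl(\Ox_{G_F}\to\Ox_{G_{\infty,F}}\bigr)\cong(\operatorname{coker}\psi_F)[-2],
\]
where we use \eqref{eq:defectG} and the regularity of $N_F$. By Lemma \ref{lem:defects}, $\Ox_R\cong V[-2]\ne0$, while $S=R_{K'}=R[\theta]/(\theta^p-t)$ is Du Bois.
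\end{proof}

\end{document}
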